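\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{\boldsymbol{u}}

\begin{document}

\title[Ap\'ery numbers at rational indices]{Ap\'ery numbers at rational indices and independence of finite periods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An integer sequence $u(n)$ can be evaluated modulo $p$ at a rational number $r$, by taking for $n$ the least residue of $r$. As $p$ varies, this produces an element $u_{\cA}(r)$ of the ring $\cA$ of integers modulo infinitely large primes. For the Ap\'ery numbers $A(n)$ one obtains the truncated hypergeometric series
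\begin{equation*}
  A_{\cA}(r)=\Biggl(\,\sum_{k=0}^{p-1}\frac{(-r)_k^2\,(1+r)_k^2}{k!^4} \bmod p\Biggr)_{\!p}.
\end{equation*}
We prove that $A_{\cA}(r)$ is irrational for all $r$ outside finitely many classes modulo $\Z$. In fact, $A_{\cA}(r)$ and $A_{\cA}(r+1)$ satisfy no polynomial relation of degree less than $c(\log b)^{1/6}$, where $b$ is the denominator of $r$ and $c>0$ is absolute.

Our main result applies to all P-recursive integer sequences of at most exponential growth, and to all diagonals of rational functions over $\Q$. It implies that, once the denominator of $r$ is large, every relation of bounded degree among the values at $r$ comes from a relation among the sequences themselves. Applications include truncated hypergeometric series of every order and the Cartier operator on cyclic covers in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ap\'ery numbers}
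\begin{equation}
  A(n)=\sum_{k=0}^n\binom{n}{k}^2\binom{n+k}{k}^2 \label{eq:apery}
\end{equation}
owe their fame to the irrationality of $\zeta(3)$ \cite{apery}. Their residues modulo primes lead to irrationality questions of another kind. F.~Beukers \cite{beukers87} discovered that, for odd primes $p$,
\begin{equation}
  A\Bigl(\frac{p-1}{2}\Bigr)\equiv\gamma(p)\pmod p, \label{eq:beukers}
\end{equation}
where $\gamma(p)$ is the $p$th coefficient of the weight $4$ newform $\eta(2\tau)^4\eta(4\tau)^4$. S.~Ahlgren and K.~Ono \cite{ahlgren-ono} later proved \eqref{eq:beukers} modulo $p^2$.

The index in \eqref{eq:beukers} is the least residue of $-1/2$. More generally, given $r\in\Q$ and a prime $p$ not dividing its denominator, let $n_p=n_p(r)$ be the integer with
\begin{equation*}
  0\leq n_p<p,\qquad n_p\equiv r\pmod p.
\end{equation*}
The residues of $A(n_p)$ form an element $A_{\cA}(r)$ of the $\Q$-algebra
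\begin{equation*}
  \cA=\Bigl(\prod_p\Z/p\Z\Bigr)\Big/\Bigl(\bigoplus_p\Z/p\Z\Bigr).
\end{equation*}
For $k<p$, the summand in \eqref{eq:apery} is a polynomial in $n$ with $p$-integral coefficients. Hence
\begin{equation}
  A(n_p)\equiv\sum_{k=0}^{p-1}\frac{(-r)_k^2\,(1+r)_k^2}{k!^4}\pmod p, \label{eq:4F3}
\end{equation}
where $(x)_k=x(x+1)\cdots(x+k-1)$. If $r$ is an integer, then $A_{\cA}(r)$ is the integer $A(r)$ or $A(-1-r)$.

The ring $\cA$ was considered by M.~Kontsevich \cite{kontsevich}, and it is the home of the finite multiple zeta values of M.~Kaneko and D.~Zagier \cite{kaneko-zagier}. Elements of $\cA$ that arise from the action of Frobenius on cohomology are regarded as finite analogues of periods; see J.~Rosen \cite{rosen-periods}, \cite{rosen-algebraic}. As with classical periods, the basic problem is to prove that they are irrational, or independent, when there is no evident reason to the contrary. Here it is already difficult to prove that they are nonzero.

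F.~Luca and W.~Zudilin \cite{lz-questions}, \cite{lz-traces} established the irrationality of the element formed by the Frobenius traces $a_p$ of an elliptic curve over $\Q$, and its transcendence in the absence of complex multiplication. Their proofs use that $|a_p|\leq2\sqrt p$ is small compared with $p$. This advantage is lost for the coefficients in \eqref{eq:beukers}, and the conclusions drawn in \cite{lz-questions} for higher weight are conditional. Other transcendental elements of $\cA$ are studied in \cite{anzawa-funakura} and \cite{matsusaka-seki}. Only very recently was it shown that Ramanujan's $\tau(p)$ defines a nonzero element of $\cA$ \cite{ordinary}, and that the same is true of the Bernoulli numbers $B_{p-3}$ and the Fermat quotients of $2$ \cite{wolstenholme}; see also \cite{matsusaka}. We know of no earlier irrationality result for any of the sums \eqref{eq:4F3}. Our first theorem decides the question for all but finitely many classes of $r$ modulo $\Z$.

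\begin{theorem}\label{thm:apery-linear}
If the denominator of $r\in\Q$ is at least $10^{300}$, then $1$, $A_{\cA}(r)$ and $A_{\cA}(r+1)$ are linearly independent over $\Q$. In particular, $A_{\cA}(r)$ is irrational.
\end{theorem}

We can also treat relations of higher degree, and show that each of them fails for most primes. For this purpose, we order the primes by the size of $n_p$. If $r\notin\Z$, the \emph{lower} and \emph{upper $r$-density} of a set $S$ of primes are the lower and upper limit, as $X\to\infty$, of
\begin{equation}
  \frac{\#\{p\in S: n_p\leq X\}}{\#\{p: n_p\leq X\}}. \label{eq:density}
\end{equation}
A set of positive lower $r$-density has positive lower density among the primes in the usual sense; see Section~\ref{sec:review}.

\begin{theorem}\label{thm:apery-algebraic}
There is an absolute constant $C$ with the following property. Let $r\in\Q$ have denominator $b\geq2$, and let $P\in\Q[y,z]$ have total degree $d\geq1$. Then the primes $p$ such that
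\begin{equation}
  P\bigl(A(n_p),A(n_p+1)\bigr)\equiv0\pmod p \label{eq:apery-relation}
\end{equation}
have upper $r$-density at most $Cd(\log b)^{-1/6}$. In particular, $P(A_{\cA}(r),A_{\cA}(r+1))$ is nonzero if $d<C^{-1}(\log b)^{1/6}$.
\end{theorem}

No modular forms enter the proofs. Both theorems are explicit instances of our main result, Theorem~\ref{thm:main}, which requires only a linear recurrence with polynomial coefficients, integrality and exponential growth. A consequence is Corollary~\ref{cor:lifting}: for any finite set of such sequences, all relations of bounded degree among their values at a rational number of large denominator are specializations of relations among the sequences. This is a counterpart in $\cA$ of A.~I.~Galochkin's theorem on values of $G$-functions \cite{galochkin}, and its form is that of Beukers' refinement \cite{beukers06} of the Siegel--Shidlovskii theorem.

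For $r=a/b$, the primes $p$ with $p\nmid u(n_p)$ appear in the denominators of the numbers $u(n)/(bn-a)$. Bounding the denominators of an antiderivative from below, by an auxiliary function or a determinant, is a technique that goes back to D.~V.~and G.~V.~Chudnovsky \cite{chudnovsky}; see also \cite{bost}. The closest earlier work is \cite{ordinary}, where the denominators of $\tau(n)/n$ are bounded by a determinant of Fourier coefficients. Our argument rests on the observation that $1/(bn-a)$ agrees modulo $b^m$ with a polynomial in $n$ of degree less than $m$. An interpolation determinant, of the kind used $p$-adically in \cite{bugeaud-laurent}, is therefore divisible by a high power of $b$. The bound on its absolute value does not depend on $b$, and so its denominator has to be large.

Section~\ref{sec:review} collects background on recurrences and on the density \eqref{eq:density}. The main result, its corollaries and several examples are in Section~\ref{sec:main}. Section~\ref{sec:recurrences} contains the facts about recurrences that we need, and the theorems are proved in Section~\ref{sec:determinant}.

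\begin{remark}\label{rk:limits}
The following questions are not answered here. Theorem~\ref{thm:apery-linear} does not reach small denominators, such as the case $r=-1/2$ of \eqref{eq:beukers}. As in the theory of $G$-functions, the required denominator grows with the degree of the relation, so we do not prove that any one $A_{\cA}(r)$ is transcendental. Finally, we cannot prescribe the class of $p$ modulo $b$.
\end{remark}

\section{Review of recurrences and densities}\label{sec:review}

A sequence $u\colon\Z_{\geq0}\to\Q$ is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with coefficients in $\Q[n]$. It is \emph{globally bounded} if there are an integer $Q\geq1$ and a real number $G\geq1$ such that
\begin{equation}
  Q^{n+1}u(n)\in\Z\quad\text{for all }n\geq0,\qquad u(n)=O(G^n). \label{eq:bounded}
\end{equation}
We call $u$ \emph{admissible} if it has both properties. A sequence is P-recursive exactly when its generating function satisfies a linear differential equation with polynomial coefficients. Sums, termwise products and shifts of P-recursive sequences are P-recursive \cite{stanley}, so these operations preserve admissibility. The diagonal coefficients of any rational power series over $\Q$ are admissible: they are P-recursive by \cite{lipshitz}, and \eqref{eq:bounded} follows from expanding a geometric series.

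When speaking of linear or algebraic dependence, we identify sequences that agree for all large $n$. Sequences then form an algebra over $\Q(x)$, with $x$ acting as multiplication by $n$, and the shift $n\mapsto n+1$ is a ring automorphism. A sequence is P-recursive if and only if its shifts span a finite-dimensional space over $\Q(x)$.

By a \emph{system of rank $\sigma$} we mean a column vector $\bu=(u_1,\ldots,u_\sigma)^T$ of admissible sequences that are linearly independent over $\Q(x)$ and satisfy
\begin{equation}
  \bu(n+1)=B(n)\bu(n) \label{eq:system}
\end{equation}
for all large $n$, where $B(x)$ is a matrix over $\Q(x)$. The shifted sequences are again independent, so $B(x)$ is invertible. Any finite set of admissible sequences that is independent over $\Q(x)$ can be completed to a system by adjoining some of their shifts.

From now on, $r=a/b$ is in lowest terms and $b\geq2$. For admissible $u$, we put
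\begin{equation*}
  u_{\cA}(r)=\bigl(u(n_p)\bmod p\bigr)_p\in\cA.
\end{equation*}
Here and below we ignore the finitely many primes for which a congruence is undefined. Since $p$ divides the nonzero integer $bn_p-a$, we have
\begin{equation}
  p\leq bn_p+|a|, \label{eq:p-bound}
\end{equation}
and so $n_p\to\infty$. Hence $u_{\cA}(r)$ does not depend on the initial terms of $u$. If $R\in\Q(x)$ has no pole at $r$, then for all large $p$,
\begin{equation}
  R(n_p)\equiv R(r)\pmod p. \label{eq:specialize}
\end{equation}
Relations among sequences thus specialize to relations in $\cA$.

The constant in the next lemma is familiar from the least common multiple of an arithmetic progression \cite{bks}.

\begin{lemma}\label{lem:count}
As $X\to\infty$, we have $\#\{p:n_p\leq X\}\sim\lambda_bX/\log X$, where
\begin{equation}
  \lambda_b=\frac{b}{\varphi(b)}\sum_{\substack{0<j<b\\ \gcd(j,b)=1}}\frac1j=\log b+O(\log\log3b) \label{eq:lambda}
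\end{equation}
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $p>|a|$ be a prime not dividing $b$, and write
\begin{equation}
  bn_p-a=jp. \label{eq:j}
\end{equation}
Then $0\leq j\leq b$ and $jp\equiv-a$ modulo $b$. So $j$ is prime to $b$, and the possible values of $j$ correspond bijectively to the reduced classes of $p$ modulo $b$. The condition $n_p\leq X$ reads $p\leq(bX-a)/j$. The asymptotic formula now follows from the prime number theorem for progressions.

By M\"obius inversion, the sum in \eqref{eq:lambda} equals
\begin{equation*}
  \sum_{k\mid b}\frac{\mu(k)}{k}\Bigl(\log\frac bk+\gamma+O\Bigl(\frac kb\Bigr)\Bigr)
  =\frac{\varphi(b)}{b}\Biggl(\log b+\gamma+\sum_{p\mid b}\frac{\log p}{p-1}\Biggr)+O\Bigl(\frac{2^{\omega(b)}}{b}\Bigr),
\end{equation*}
where $\gamma$ is Euler's constant and $\omega(b)$ counts the primes dividing $b$. We have $2^{\omega(b)}\leq2\varphi(b)$. The sum over $p\mid b$ is $O(\log\log3b)$, as one sees by splitting it at $p=\log b$.
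\end{proof}

The proof shows that the $r$-density gives the class of $p$ modulo $b$ a weight proportional to $1/j$, with $j$ as in \eqref{eq:j}. By \eqref{eq:p-bound} and Lemma~\ref{lem:count}, a set of lower $r$-density $\delta$ has lower density at least $\delta\lambda_b/b$ among the primes in the usual sense. For the same reasons, the lower $r$-density of a set $S$ is at least
\begin{equation}
  \frac1{\lambda_b}\liminf_{X\to\infty}\frac{\vartheta_S(X)}{X},\qquad\text{where}\quad \vartheta_S(X)=\sum_{p\in S,\ n_p\leq X}\log p. \label{eq:theta}
\end{equation}

\section{Main result and examples}\label{sec:main}

Our main theorem limits how often the vector $\bu(n_p)$ can lie, modulo $p$, in a given rational subspace.

\begin{theorem}\label{thm:main}
Let $\bu$ be a system of rank $\sigma$. There is a constant $C$, depending only on $\bu$, with the following property. For every $r\in\Q$ with denominator $b\geq2$ and every rational $h\times\sigma$ matrix $E$ of rank $h\geq1$, the primes $p$ such that
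\begin{equation}
  E\,\bu(n_p)\not\equiv\boldsymbol0\pmod p \label{eq:nonvanishing}
\end{equation}
have lower $r$-density at least
\begin{equation*}
  \frac h\sigma-\frac{C}{\sqrt{\log b}}.
\end{equation*}
\end{theorem}

The proof is in Section~\ref{sec:determinant}. The fraction $h/\sigma$ is optimal in this generality. Indeed, let $u_i$ be the indicator function of the class $i$ modulo $\sigma$, and let $E$ select $h$ cyclically consecutive coordinates. Each prime satisfies \eqref{eq:nonvanishing} for exactly $h$ of the $\sigma$ possible starting points. For one of them, the lower $r$-density is therefore at most $h/\sigma$.

The constant $C$ does not depend on $E$, and this is what turns nonvanishing into linear independence.

\begin{corollary}\label{cor:linear}
Let $u_1,\ldots,u_s$ be admissible and linearly independent over $\Q(x)$. There is a $b_0$ such that $u_{1,\cA}(r),\ldots,u_{s,\cA}(r)$ are linearly independent over $\Q$ for every $r$ with denominator at least $b_0$. Moreover, each nontrivial rational linear combination of them is nonzero at a set of primes of positive lower density.
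\end{corollary}

\begin{proof}
Complete $u_1,\ldots,u_s$ to a system and apply Theorem~\ref{thm:main} with $h=1$.
\end{proof}

\begin{corollary}\label{cor:lifting}
Let $u_1,\ldots,u_s$ be admissible, and let $d\geq1$. There is a $b_0$ such that the following are equivalent for every $r$ with denominator at least $b_0$ and every $P\in\Q[y_1,\ldots,y_s]$ of degree at most $d$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:value} $P(u_{1,\cA}(r),\ldots,u_{s,\cA}(r))=0$ in $\cA$.
\item\label{it:sequence} There is a polynomial $\widetilde P\in\Q[x,y_1,\ldots,y_s]$ with $\widetilde P(r,y_1,\ldots,y_s)=P$ such that $\widetilde P(n,u_1(n),\ldots,u_s(n))=0$ for all large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:specialize}, \ref{it:sequence} implies \ref{it:value}. For the converse, let $Y_1,\ldots,Y_N$ be the monomials of degree at most $d$, and put $v_k=Y_k(u_1,\ldots,u_s)$. Number them so that $v_1,\ldots,v_l$ is a basis of their span over $\Q(x)$, and write $v_k=\sum_{i\leq l}R_{k,i}(x)v_i$. Choose $b_0$ so that Corollary~\ref{cor:linear} applies to $v_1,\ldots,v_l$, and larger than the denominator of every rational pole of the $R_{k,i}$.

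If $P=\sum_kc_kY_k$ satisfies \ref{it:value}, then \eqref{eq:specialize} and Corollary~\ref{cor:linear} give $\sum_kc_kR_{k,i}(r)=0$ for each $i$. Thus
\begin{equation*}
  P-\sum_{i\leq l}\sum_kc_kR_{k,i}(x)\,Y_i
\end{equation*}
is a relation among the sequences that specializes to $P$ at $x=r$. Multiplying it by a common denominator with value $1$ at $r$ gives $\widetilde P$.
\end{proof}

For a single sequence, Corollary~\ref{cor:lifting} and Lemma~\ref{lem:transcendental} below give a criterion that is easy to check.

\begin{corollary}\label{cor:single}
Let $u$ be an admissible sequence whose generating function is not rational, and let $d\geq1$. If the denominator of $r$ is large enough, then $u_{\cA}(r)$ is not a root of any nonzero polynomial over $\Q$ of degree at most $d$. In particular, $u_{\cA}(r)$ is irrational for all $r$ outside finitely many classes modulo $\Z$.
\end{corollary}

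By passing to products of sequences, we can often bring $h/\sigma$ close to $1$.

\begin{corollary}\label{cor:most}
Let $u$ be an admissible sequence with only finitely many zeros, and let $\varepsilon>0$. If the denominator of $r$ is large enough, then the primes $p$ with $u(n_p)\equiv0$ modulo $p$ have upper $r$-density less than $\varepsilon$.
\end{corollary}

\begin{proof}
Let $V_L$ be the $\Q(x)$-span of the products of at most $L$ shifts of $u$, including the empty product. It is stable under the shift and has a basis $\bu_L$ consisting of such products, so $\bu_L$ is a system. Its rank $\sigma_L$ grows at most polynomially in $L$, because $V_1$ is finite-dimensional. We can therefore fix $L$ with $\sigma_{L-1}/\sigma_L>1-\varepsilon/2$.

Multiplication by $u$ maps $V_{L-1}$ injectively into $V_L$. Hence $u\,\bu_{L-1}=E(x)\bu_L$ for a matrix $E(x)$ of rank $\sigma_{L-1}$. For all but finitely many $r$, the matrix $E(r)$ is defined and has the same rank. If $p$ is large and $u(n_p)\equiv0$, then $E(r)\bu_L(n_p)\equiv\boldsymbol0$ modulo $p$. Now apply Theorem~\ref{thm:main} to $\bu_L$.
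\end{proof}

\begin{example}
A lower bound on the denominator, depending on the sequence, is necessary in all these statements. For $k\geq3$, the admissible sequence
\begin{equation*}
  u(n)=\frac{(kn)!}{n!^k}
\end{equation*}
is divisible by every prime $p$ with $n<p\leq kn$. If $2\leq b<k$, then \eqref{eq:p-bound} gives $p\leq kn_p$ for large $p$. So $u_{\cA}(r)=0$ for every $r$ with such a denominator.
\end{example}

\begin{example}
Fix $s\geq1$, rational numbers $\alpha_1,\ldots,\alpha_s\notin\Z$ and a rational number $z\neq0$. For $\alpha\in\Q$, consider the truncated ${}_{s+1}F_s$ series
\begin{equation}
  \Biggl(\,\sum_{k=0}^{p-1}\frac{(\alpha)_k(\alpha_1)_k\cdots(\alpha_s)_k}{k!^{s+1}}\,z^k\bmod p\Biggr)_{\!p}\in\cA. \label{eq:hypergeometric}
\end{equation}
It equals $u_{\cA}(-\alpha)$ for
\begin{equation*}
  u(n)=\sum_{k=0}^n\binom nk c_k(-z)^k,\qquad c_k=\frac{(\alpha_1)_k\cdots(\alpha_s)_k}{k!^s}.
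\end{equation*}
The sequence $c_k$ is admissible, being a product of coefficient sequences of binomial series. With $f(t)=\sum_kc_kt^k$, we have
\begin{equation*}
  \sum_{n\geq0}u(n)t^n=\frac1{1-t}\,f\Bigl(\frac{-zt}{1-t}\Bigr),
\end{equation*}
so $u$ is admissible too.

Suppose that $f$ were rational. By the hypergeometric differential equation its only finite pole would be $t=1$, and $c_k$ would eventually be a nonzero polynomial $c(k)$. But $c(x+1)/c(x)$ has equally many zeros and poles in $\Z$, whereas $\prod_i(x+\alpha_i)/(x+1)$ has only poles there. So Corollary~\ref{cor:single} applies. In particular, \eqref{eq:hypergeometric} is irrational for all $\alpha$ outside finitely many classes modulo $\Z$.
\end{example}

\begin{example}
Let $\Lambda$ be a Laurent polynomial over $\Z$ in $x_1,\ldots,x_s$ whose Newton polytope contains the origin, and let $u(n)$ be the constant term of $\Lambda^n$. This sequence is a diagonal, hence admissible. By the theorem of J.~J.~Duistermaat and W.~van der Kallen \cite{dvdk}, applied to the powers of $\Lambda$, it has infinitely many nonzero terms.

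On the cyclic cover $y^b=\Lambda(\boldsymbol x)$, $y\neq0$, consider the forms
\begin{equation*}
  \omega_c=y^c\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_s}{x_s}.
\end{equation*}
By \eqref{eq:j} we have $y^a=y^{-jp}\Lambda^{n_p}$. In characteristic $p$, the Cartier operator therefore sends $\omega_a$ to
\begin{equation*}
  \sum_{\boldsymbol k\in\Z^s}\bigl([\boldsymbol x^{p\boldsymbol k}]\Lambda^{n_p}\bigr)\,\boldsymbol x^{\boldsymbol k}\,\omega_{-j},
\end{equation*}
where the brackets extract a coefficient. The term $\boldsymbol k=\boldsymbol0$ has coefficient $u(n_p)$. So, by Corollary~\ref{cor:linear}, if $b$ is large in terms of $\Lambda$ and $a$ is prime to $b$, then the image of $\omega_a$ is nonzero for a positive proportion of primes. No assumption on the dimension or on the singularities of $\Lambda$ is needed.
\end{example}

\section{The recurrences}\label{sec:recurrences}

We begin with a zero estimate, which will supply a nonzero determinant. It is a version for difference equations of Shidlovskii's lemma \cite[Chapter 3]{shidlovskii}.

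Given a system $\bu$ of rank $\sigma$, fix a nonzero $\beta\in\Z[x]$ such that $\beta B$ has polynomial entries. Let $e\geq0$ be an integer bounding the degrees of $\beta$ and of these entries. Also fix an integer $n_0\geq1$ such that \eqref{eq:system} holds and $\beta(n)\neq0$ for all integers $n\geq n_0$.

\begin{lemma}\label{lem:zero}
Let $R\in\Q[x]^\sigma$ be a nonzero row vector with entries of degree at most $D$. Then $R(n)\bu(n)\neq0$ for some integer $n$ with
\begin{equation}
  n_0\leq n\leq n_0+\sigma(D+\sigma e+1). \label{eq:range}
\end{equation}
\end{lemma}

\begin{proof}
Put $v(n)=R(n)\bu(n)$. Define polynomial row vectors by $R_0=R$ and
\begin{equation}
  R_{i+1}(x)=R_i(x+1)\beta(x)B(x). \label{eq:Ri}
\end{equation}
Then $R_i$ has degree at most $D+ie$, and for $n\geq n_0$,
\begin{equation}
  R_i(n)\bu(n)=\beta(n)\cdots\beta(n+i-1)\,v(n+i). \label{eq:Ri-value}
\end{equation}
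Let $l$ be maximal such that $R_0,\ldots,R_{l-1}$ are independent over $\Q(x)$. Then $1\leq l\leq\sigma$, and by \eqref{eq:Ri} their span contains every $R_i$. Let $M(x)$ be a nonzero $l\times l$ minor of the matrix with rows $R_0,\ldots,R_{l-1}$. By Cramer's rule, each $MR_i$ is a combination of these rows with coefficients in $\Q[x]$.

The degree of $M$ is at most $\sigma(D+\sigma e)$. We can thus choose an integer $n$ with $n_0\leq n\leq n_0+\sigma(D+\sigma e)$ and $M(n)\neq0$. Suppose that $v$ vanishes on the range \eqref{eq:range}. Then $R_i(n)\bu(n)=0$ for $i<l$ by \eqref{eq:Ri-value}, and hence for all $i\geq0$. Using \eqref{eq:Ri-value} again, we get $v(n+i)=0$ for all $i\geq0$. This contradicts the independence of $u_1,\ldots,u_\sigma$ over $\Q(x)$.
\end{proof}

The remaining two lemmas verify the independence hypothesis in our applications.

\begin{lemma}\label{lem:transcendental}
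An admissible sequence that is algebraic over $\Q(x)$ has a rational generating function.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i=0}^dc_i(n)u(n)^i=0$ for large $n$, where $c_i\in\Z[x]$ and $c_d\neq0$. For large $n$, the rational number $v(n)=c_d(n)u(n)$ is then an algebraic integer, so it lies in $\Z$. It also grows at most polynomially.

After changing finitely many terms, $\sum_nv(n)t^n$ has integer coefficients and converges for $|t|<1$. It satisfies a linear differential equation with polynomial coefficients, so the unit circle is not a natural boundary. By the P\'olya--Carlson theorem \cite{carlson}, it is a rational function whose poles are roots of unity. Therefore $u(n)$ is eventually given by a rational function of $n$ on each residue class to some modulus.

Write one of these rational functions in lowest terms. If its denominator were not constant, arbitrarily large primes would divide the denominator at suitable large $n$ in the class. Only finitely many primes can divide the numerator at the same $n$, so this would contradict \eqref{eq:bounded}. Thus $u$ is eventually a polynomial on each class, and the claim follows.
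\end{proof}

The proof of the next lemma uses standard arguments from the theory of difference equations; compare \cite{petkovsek}, \cite{vdp-singer}.

\begin{lemma}\label{lem:apery-independent}
The sequences $A(n)$ and $A(n+1)$ are algebraically independent over $\Q(x)$.
\end{lemma}

\begin{proof}
Ap\'ery's recurrence \cite{apery} reads
\begin{equation}
  A(n+2)=\xi(n)A(n+1)-\nu(n)A(n), \label{eq:apery-rec}
\end{equation}
where
\begin{equation*}
  \xi(x)=\frac{(2x+3)(17x^2+51x+39)}{(x+2)^3},\qquad \nu(x)=\frac{(x+1)^3}{(x+2)^3}.
\end{equation*}
At infinity, $\xi=34-51/x+O(x^{-2})$ and $\nu=1-3/x+O(x^{-2})$.

Let $I\subset\Q(x)[y,z]$ be the ideal of relations between $A(n)$ and $A(n+1)$. It is mapped onto itself by the automorphism
\begin{equation*}
  \psi\colon(x,y,z)\mapsto(x+1,\ z,\ \xi(x)z-\nu(x)y).
\end{equation*}
Assume that $I\neq0$. Let $\Phi$ be the greatest common divisor of the homogeneous parts of top degree in $y,z$ of the nonzero elements of $I$. Then $\psi\Phi$ is a multiple of $\Phi$ by an element of $\Q(x)^\times$.

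If $\Phi$ had degree $0$, the ideal generated by these homogeneous parts would contain all forms of large degree. Then $\Q(x)[y,z]/I$ would be finite-dimensional, and $A(n)$ would grow at most polynomially. Since $A(n)\geq\binom{2n}{n}^2$, the degree of $\Phi$ is positive.

The roots $\rho=z/y$ of $\Phi$ are algebraic functions of $x$, or $\infty$. They are permuted by
\begin{equation*}
  \Psi\colon\rho(x)\mapsto\frac{\nu(x)}{\xi(x)-\rho(x+1)}.
\end{equation*}
Their branch points in $\C$ thus form a finite set that is invariant under $x\mapsto x+1$. This set is empty, so all roots lie in $\C(x)\cup\{\infty\}$. Their values at $x=\infty$ are permuted by $w\mapsto1/(34-w)$. The only periodic points of this map are its fixed points $\theta=17\pm12\sqrt2$.

If two distinct roots had the same value $\theta$, applying $\Psi$ would multiply the leading coefficient at infinity of their difference by $\theta^2$. This is impossible, because some iterate of $\Psi$ fixes all roots. Hence every root satisfies $\Psi\rho=\rho$, that is,
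\begin{equation}
  \rho(x)\bigl(\xi(x)-\rho(x+1)\bigr)=\nu(x). \label{eq:riccati}
\end{equation}
Write $\rho=\theta(1+c/x+O(x^{-2}))$. Comparing coefficients of $1/x$ in \eqref{eq:riccati} gives $c(1-\theta^2)=51\theta-3$. As $34\theta=\theta^2+1$, we obtain $c=-3/2$.

On the other hand, write $\rho=w_2/w_1$ with coprime polynomials $w_1,w_2$. By \eqref{eq:riccati},
\begin{equation*}
  \begin{pmatrix}0&1\\-\nu(x)&\xi(x)\end{pmatrix}
  \begin{pmatrix}w_1(x)\\w_2(x)\end{pmatrix}
  =\chi(x)\begin{pmatrix}w_1(x+1)\\w_2(x+1)\end{pmatrix},
  \qquad \chi(x)=\frac{w_2(x)}{w_1(x+1)}.
\end{equation*}
The matrix is regular and invertible at all $x\neq-1,-2$, and neither column vector has a zero. So $\chi$ has no zeros or poles in $\C$ other than $-1$ and $-2$. Since $\chi(\infty)=\theta$, we have $\chi=\theta(x+1)^k/(x+2)^k$ with $k\in\Z$. Now $\rho(x)=\chi(x)w_1(x+1)/w_1(x)$ yields $c=\deg w_1-k\in\Z$, a contradiction.
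\end{proof}

\section{The determinant}\label{sec:determinant}

All three theorems follow from one explicit inequality. We keep the notation $\beta$, $e$, $n_0$ of Section~\ref{sec:recurrences}. We choose $Q$ and $G$ so that \eqref{eq:bounded} holds for every entry of $\bu$, and we set
\begin{equation*}
  \kappa=\sigma(e+1)+1.
\end{equation*}

\begin{proposition}\label{prop:inequality}
Suppose that $\beta$ and $\det(\beta B)$ have no zero in $r+\Z$. Let $E$ be a rational $h\times\sigma$ matrix of rank $h\geq1$, and let $S$ be the set of primes satisfying \eqref{eq:nonvanishing}. Then, for $0<\varepsilon<1/\kappa$,
\begin{equation}
  \liminf_{X\to\infty}\frac{\vartheta_S(X)}{X}\geq\frac h\sigma(1-\kappa\varepsilon)\log b-\frac{\log(2QG)}{\varepsilon}-h. \label{eq:inequality}
\end{equation}
\end{proposition}

\begin{proof}
Scaling $E$ changes $S$ by finitely many primes, so we may assume that its rows $E_1,\ldots,E_h$ are integral. Implied constants in this proof may depend on $\bu$, $E$, $r$ and $\varepsilon$. Let $X$ be a large integer and put $K=\lfloor\varepsilon X\rfloor$. Let $m$ be the largest integer such that $D=m+(e+1)K$ satisfies
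\begin{equation}
  n_0+\sigma(D+\sigma e+1)+K\leq X. \label{eq:parameters}
\end{equation}
Then
\begin{equation}
  m=\frac{1-\kappa\varepsilon}{\sigma}\,X+O(1). \label{eq:m}
\end{equation}

\emph{Construction.} Put $B_0=I$ and $B_j(x)=B(x+j-1)\cdots B(x)$, so that $\bu(n+j)=B_j(n)\bu(n)$ for $n\geq n_0$. For $1\leq k\leq h$, $0\leq j<K$ and $0\leq i<m$, consider the row vectors
\begin{equation*}
  f_{k,j,i}(x)=\binom{x+j}{i}E_kB_j(x),\qquad g_{k,j}(x)=\frac{E_kB_j(x)}{b(x+j)-a}.
\end{equation*}
Let $F$ be the $\Q$-span of the $f_{k,j,i}$. Let $\mathcal R$ consist of a basis of $F$, chosen among the $f_{k,j,i}$, together with all $hK$ vectors $g_{k,j}$.

The elements of $\mathcal R$ are linearly independent over $\Q$. To see this, note that each $B_j$ is regular and invertible at every point of $r+\Z$. So the elements of $F$ have no poles in $r+\Z$, and the only pole of $g_{k,j}$ in this set is $r-j$. If $\sum c_{k,j}g_{k,j}\in F$, taking the residue at $r-j$ gives
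\begin{equation*}
  \Bigl(\sum_kc_{k,j}E_k\Bigr)B_j(r-j)=\boldsymbol0.
\end{equation*}
As $E$ has rank $h$, all $c_{k,j}$ vanish.

The polynomial
\begin{equation*}
  T(x)=\prod_{j=0}^{K-1}\beta(x+j)\bigl(b(x+j)-a\bigr)
\end{equation*}
does not vanish at any integer $n\geq n_0$. For $R\in\mathcal R$, the vector $TR$ has polynomial entries of degree at most $D$. Form the matrix with entries $R(n)\bu(n)$, where $R\in\mathcal R$ indexes the columns and $n$ in the range \eqref{eq:range} indexes the rows. By Lemma~\ref{lem:zero}, its columns are linearly independent. Select a nonsingular square submatrix that uses all columns, multiply every entry by $Q^{X+1}$, and let $\Delta\neq0$ be the resulting determinant.

By \eqref{eq:parameters}, the size $N$ of this matrix is at most $X$, and $n+j\leq X$ for all indices that occur. The numbers
\begin{equation*}
  w_k(y)=Q^{X+1}E_k\bu(y),\qquad y=0,1,\ldots,X,
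\end{equation*}
are integers, and the entries of $\Delta$ in row $n$ have the form
\begin{equation}
  \binom{n+j}{i}w_k(n+j)\qquad\text{or}\qquad\frac{w_k(n+j)}{b(n+j)-a}. \label{eq:entries}
\end{equation}
Entries of the first kind are integers. Those of the second kind fill $hK$ columns.

\emph{The absolute value.} Each entry \eqref{eq:entries} is $O((2QG)^X)$. Expanding the determinant into its $N!$ terms, we get
\begin{equation}
  \log|\Delta|\leq X^2\log(2QG)+O(X\log X). \label{eq:archimedean}
\end{equation}

\emph{Primes dividing $b$.} Choose an integer $a^*$ with $aa^*\equiv1$ modulo $b^m$, and let
\begin{equation*}
  q(y)=-a^*\sum_{i=0}^{m-1}(a^*by)^i.
\end{equation*}
Then $(by-a)q(y)\equiv1$ modulo $b^m$ for all integers $y$. Since $q$ has degree less than $m$, the vector $q(x+j)E_kB_j(x)$ belongs to $F$. Subtracting it from $g_{k,j}$ is therefore a column operation over $\Q$, and it leaves $\Delta$ unchanged. The entries of this column become
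\begin{equation*}
  w_k(y)\,\frac{1-(by-a)q(y)}{by-a},\qquad y=n+j.
\end{equation*}
These lie in $b^m\Z_p$ for every $p\mid b$. Doing this for all $hK$ columns of the second kind, we find
\begin{equation}
  \sum_{p\mid b}v_p(\Delta)\log p\geq hKm\log b, \label{eq:b-adic}
\end{equation}
where $v_p$ is the $p$-adic valuation.

\emph{The other primes $p\leq X$.} We return to the entries \eqref{eq:entries}. Their denominators are at most $Z=bX+|a|$, and they occur in only $hK$ columns. So $v_p(\Delta)\log p\geq-hK\log Z$ for every $p$. By the prime number theorem,
\begin{equation}
  \sum_{p\leq X,\ p\nmid b}v_p(\Delta)\log p\geq-hK\,\pi(X)\log Z=-hKX(1+o(1)). \label{eq:small}
\end{equation}

\emph{Primes $p>X$.} As $X$ is large, such a prime does not divide $bQ$ and satisfies $p^2>Z$. An integer $by-a$ with $0\leq y\leq X$ is divisible by $p$ only if $y=n_p$, and it is never divisible by $p^2$. If $n_p>X$, all entries \eqref{eq:entries} are thus $p$-integral. The same holds if $n_p\leq X$ and $p\notin S$, because then $p$ divides every $w_k(n_p)$.

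In the remaining case, all entries have valuation at least $-1$. Negative valuations occur only in the rows $n=n_p-j$ with $0\leq j<K$, so $v_p(\Delta)\geq-K$. Hence
\begin{equation}
  \sum_{p>X}v_p(\Delta)\log p\geq-K\vartheta_S(X). \label{eq:large}
\end{equation}

\emph{Conclusion.} Since $\Delta$ is a nonzero rational number, $\log|\Delta|=\sum_pv_p(\Delta)\log p$. Combining \eqref{eq:archimedean}--\eqref{eq:large} and dividing by $KX$, we obtain
\begin{equation*}
  \frac{\vartheta_S(X)}{X}\geq\frac{hm}{X}\log b-\frac XK\log(2QG)-h-o(1).
\end{equation*}
In view of \eqref{eq:m}, this proves \eqref{eq:inequality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By enlarging $C$, we may assume that $\sqrt{\log b}>\kappa$ and that $b$ exceeds the denominators of all rational zeros of $\beta\det(\beta B)$. Proposition~\ref{prop:inequality} with $\varepsilon=1/\sqrt{\log b}$ then gives
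\begin{equation*}
  \liminf_{X\to\infty}\frac{\vartheta_S(X)}{X}\geq\frac h\sigma\log b-\bigl(\kappa+\log(2QG)+\sigma\bigr)\sqrt{\log b}.
\end{equation*}
The theorem follows from \eqref{eq:theta} and \eqref{eq:lambda}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:apery-linear} and \ref{thm:apery-algebraic}]
For $L\geq1$, let $\bu$ consist of the sequences $A(n)^iA(n+1)^k$ with $i,k\geq0$ and $i+k\leq L$. By Lemma~\ref{lem:apery-independent} and \eqref{eq:apery-rec}, this is a system of rank $\sigma=\binom{L+2}{2}$. Its matrix $B$ is the direct sum of the symmetric powers, up to the $L$th, of the companion matrix of \eqref{eq:apery-rec}.

We can take $\beta=(x+2)^{3L}$ and $e=3L$. Since $\det B$ is a power of $\nu$, the polynomials $\beta$ and $\det(\beta B)$ have only integer zeros. So Proposition~\ref{prop:inequality} applies to every $r\notin\Z$. As $\xi(n)<34$ for $n\geq0$, we have $A(n)=O(34^n)$, and we can take $Q=1$ and $G=34^L$. Note also that $n_p(r+1)=n_p(r)+1$ for large $p$.

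For Theorem~\ref{thm:apery-linear}, take $L=1$ and $h=1$, so that $\sigma=3$ and $\kappa=13$. With $\varepsilon=1/26$, the right-hand side of \eqref{eq:inequality} is
\begin{equation*}
  \tfrac16\log b-26\log68-1.
\end{equation*}
This is positive if $\log b\geq665$, and $\log10^{300}>690$. Thus every nontrivial rational combination of $1$, $A(n_p)$ and $A(n_p+1)$ is nonzero modulo infinitely many primes $p$.

For Theorem~\ref{thm:apery-algebraic}, take $L=\lfloor(\log b)^{1/6}\rfloor$. By enlarging $C$, we may assume that $L>\max(d,13)$. Let the rows of $E$ be the coefficient vectors of the polynomials $y^iz^kP(y,z)$ with $i+k\leq L-d$. Then $E$ has rank $h=\binom{L-d+2}{2}$, and
\begin{equation*}
  \frac h\sigma\geq1-\frac{2d}{L},\qquad h\leq\sigma\leq3L^2,\qquad\kappa\leq13L^3,\qquad\log(2QG)\leq5L.
\end{equation*}
Choose $\varepsilon=L^{-4}$. Since $\log b\geq L^6$, the right-hand side of \eqref{eq:inequality} is at least
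\begin{equation*}
  \Bigl(1-\frac{2d+13}{L}\Bigr)\log b-5L^5-3L^2\geq\Bigl(1-\frac{2d+21}{L}\Bigr)\log b.
\end{equation*}
By \eqref{eq:theta} and \eqref{eq:lambda}, the set $S$ has lower $r$-density at least $1-O(d/L)$, with an absolute implied constant. A prime satisfying \eqref{eq:apery-relation} has $E\bu(n_p)\equiv\boldsymbol0$ modulo $p$, and so it lies outside $S$. These primes therefore have upper $r$-density $O(d/L)$, as required.
\end{proof}

\end{document}
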